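\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Mean field equations and ribbon graphs]{Mean field equations, multiple Green functions and ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus $g\ge1$ and let $p\in X$. Two counting problems are attached to the mean field equation with a singular source at $p$ and critical mass $8\pi n$: to count its solutions, and to count the critical points of the multiple Green function, which are the possible blow-up sets. For $g=1$ both are governed by the Lam\'e equation.

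We prove asymptotic formulas for both numbers in every genus. Divided by $n^{3g-2}$, they converge in $L^1_{\rm loc}$ on Teichm\"uller space to explicit volumes of families of quadratic differentials. Near each point of an open dense set the number of critical points is asymptotic in the mean to $2^\nu V_\nu\, n^{2g-2+\nu}$, where $V_\nu>0$ and $\nu$ counts disjoint cycles in a ribbon graph. On tori the solutions are negligible in comparison. For $g\ge2$ their number has the full order $n^{3g-2}$ on a non-empty open set.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{}
How many solutions does a mean field equation have at a critical parameter, and in how many ways can its solutions blow up? Let $X$ be a compact Riemann surface of genus $g\ge1$ with a conformal metric of curvature $K$, and let $p\in X$. We consider
\begin{equation}\label{mfe}
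\triangle u+e^u-2K=8\pi(n+g-1)\,\delta_p,\qquad n\in\ZZ_{>0}.
\end{equation}
A solution has mass $\int e^u=8\pi n$ and defines a metric of curvature $1$ with one cone point, of angle $2\pi(2n+2g-1)$. Call two solutions equivalent if their developing maps differ by a M\"obius transformation, and let $\sS_n(X,p)$ be the number of classes.

At these masses the Leray--Schauder degree is not available. Let $G$ be the Arakelov Green function, normalized by $G(z,z')\sim-\frac1{2\pi}\log|z-z'|$. If solutions with masses tending to $8\pi n$ blow up away from $p$, then by \cite{CL1} they do so at a critical point of the \emph{multiple Green function}
\[
G_n(p_1,\dots,p_n)=\sum_{i<j}G(p_i,p_j)-(n+g-1)\sum_iG(p_i,p)
\]
on the space of $n$-point subsets of $X\smallsetminus\{p\}$. Let $\sC_n(X,p)$ be the number of its critical points. Each of them carries a regularized area $D$, recalled in \S\ref{s:area}, whose sign tells from which side the masses can approach $8\pi n$; see \cite[\S8]{CLW} and \cite{EF}. Let $\sC_n^\pm$ count those with $\pm D>0$.

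\subsubsection{}
Chai, Lin and Wang \cite{CLW} raised these counting problems on flat tori and related them to the hyperelliptic Lam\'e curve. The following is now known.

\medskip\noindent{\bf Theorem A} (\cite{LW,CLW,ZL1,ZL2}). \emph{Let $g=1$. Except for finitely many tori, $\sC_n=2n+1+2\sS_n$. On every torus $\sS_n\le n$, and $\sS_n=0$ on rectangular tori.}

\subsubsection{}
Theorem A depends on the commutativity of $\pi_1(X)$ and on the involution $z\mapsto-z$. In higher genus there are variational existence theorems for vortex equilibria \cite{DE,ABF}, and there is the degree formula of \cite{CL2}. The degree equals $\binom{n+2g-1}{n}\asymp n^{2g-1}$ for masses between $8\pi n$ and $8\pi(n+1)$, and its jump at $8\pi n$ has order $n^{2g-2}$. These are signed counts. The actual number of solutions is the subject of Eremenko's question \cite[Question 1]{E}. We shall determine the asymptotics of the unsigned counts at the critical masses.

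\subsection{}\label{s:def}
The answer is expressed by ribbon graphs. Let $\cT$ be the Teichm\"uller space of pairs $(X,p)$. Its complex dimension is $N=3g-2$. A \emph{graph} $\Gamma$ will mean a marked trivalent ribbon graph of genus $g$ with one face. It has $4g-2$ vertices and a set $E$ of $2N+1$ edges. The three edge-ends at a vertex are numbered clockwise modulo $3$, and $j'$ denotes the other end of the edge with end $j$.

\subsubsection{}
Let $\zeta=x+iw\in\CC^E$ with all $w_e>0$. For each edge $e$ take a strip $S_e=\{0\le\im\xi\le w_e\}$. Give it two coordinates $\xi_j,\xi_{j'}$, one for each end, with $\xi_j+\xi_{j'}=\zeta_e$. At each vertex glue the ray $\xi_j\ge0$ to the ray $\xi_{j+1}\le0$. This produces a once-punctured surface $\Phi_\Gamma(\zeta)\in\cT$, on which $d\xi^2$ is a quadratic differential with a double pole at $p$. We restrict $\Phi=\Phi_\Gamma$ to
\[
\TT=\Big\{\zeta\in\CC^E:\ w_e>0\ \ \forall e,\quad \sum\nolimits_e\zeta_e=i\Big\}.
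\]
When $x=0$, the graph $\Gamma$ is the Strebel graph of $\Phi(\zeta)$ \cite{St}. Define a skew-symmetric operator on $\RR^E$ by
\[
(\sB v)_e=(v_{j-1}-v_{j+1})+(v_{j'-1}-v_{j'+1}),
\]
where $j,j'$ are the ends of $e$, and $v_k$ is the value of $v$ on the edge with end $k$.

\subsubsection{}
An \emph{ear decomposition} $\cE$ of $\Gamma$ is a partition of $E$ into \emph{pieces} which can be ordered so that each piece is either a \emph{cycle} disjoint from the earlier pieces, or an \emph{ear}, that is, a path which meets the earlier pieces exactly in its two endpoints. Each vertex is interior to one piece and is an endpoint of one ear. Hence there are $2g-1$ ears. The number $\nu$ of cycles satisfies $1\le\nu\le g$, because the cycles are disjoint and independent in $H_1(X)$.

Consider functions $v\in\RR^E$ with a constant value $v_\gamma$ on each piece $\gamma$. For a cycle $\gamma$, let $\gamma^*$ be the ear of least value among those ending on $\gamma$. Call $v$ \emph{admissible} if
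\begin{itemize}
\item at each vertex, the ear ending there has a larger value than the piece passing through;
\item the values $v_\gamma$ of the pieces are distinct, and so are the sums $v_\gamma+v_{\gamma^*}$ of the cycles.
\end{itemize}
Let $\gamma_0$ be the cycle minimizing $v_\gamma$, and $\gamma_1$ the cycle minimizing $v_\gamma+v_{\gamma^*}$. Put
\[
\sigma_\cE=\{\sB v: v\text{ admissible}\},\qquad
\sigma_\cE^\circ=\{\sB v: v\text{ admissible},\ \gamma_0\ne\gamma_1\}.
\]
The cone $\sigma_\cE$ has dimension $2g-2+\nu$.

\subsubsection{}
Let $\Lambda_\nu(X,p)$ be the set of triples $(\Gamma,\cE,\zeta)$ such that $\cE$ has $\nu$ cycles, $\zeta\in\TT$, $x\in\sigma_\cE$ and $\Phi_\Gamma(\zeta)=(X,p)$. The \emph{masses} $\mu_\gamma=\sum_{e\in\gamma}w_e$ of the pieces add up to $1$. By Lemma \ref{l:trans}, $\Lambda_\nu(X,p)$ is a manifold of dimension $2g-2+\nu$, on which all masses but one are local coordinates. Let $d\mu$ be Lebesgue measure in these coordinates, and set
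\[
V_\nu(X,p)=\int_{\Lambda_\nu(X,p)}d\mu,\qquad
V^\circ_\nu(X,p)=\int_{\Lambda_\nu(X,p)\cap\{x\in\sigma_\cE^\circ\}}d\mu .
\]
The sets $U_\nu=\{V_\nu>0\}$ are open. Put $\Omega_\nu=\cT\smallsetminus\overline{U_{\nu+1}\cup\dots\cup U_g}$, so that $\Omega_g=\cT$.

\begin{theorem}[Asymptotic counting formula]\label{main}
Let $1\le\nu\le g$ and $r=2g-2+\nu$. The function $V_\nu$ is locally integrable on $\Omega_\nu$, and the following limits hold in $L^1_{\rm loc}(\Omega_\nu)$ as $n\to\infty$.
\begin{itemize}
\item[(1)] $n^{-r}\,\sC_n\to2^{\nu}V_\nu$.
\item[(2)] $n^{-r}\,\sC_n^\pm\to2^{\nu-1}V_\nu$.
\item[(3)] $n^{-r}\,\sS_n\to2^{\nu-1}V^\circ_\nu$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(4)] The union of the disjoint open sets $U_\nu\cap\Omega_\nu$ is dense in $\cT$.
\item[(5)] $U_g\neq\emptyset$. If $g\ge2$, then $V_g^\circ>0$ on a non-empty open set.
\end{itemize}
\end{theorem}

The case $\nu=g$ gives limits for $n^{2-3g}\sC_n$ and $n^{2-3g}\sS_n$ on all of $\cT$. By (4), formula (1) gives the exact order and leading constant near every point of an open dense set. By (5), the number of solutions of \eqref{mfe} can exceed the neighbouring degrees by a factor of order $n^{g-1}$.

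For $g=1$ we have $V_1^\circ=0$, and comparison with Theorem A gives $V_1=1$ almost everywhere. So (1) extends the count $2n+1$ of Lam\'e functions to all genera. Likewise (2) is an asymptotic form of the splitting $n+(n+1)$ by the sign of $D$, conjectured for rectangular tori in \cite[\S8]{CLW}; cf.\ \cite{ZL1}.

On individual surfaces we prove the following.

\begin{theorem}[Pointwise lower bounds]\label{lower}
Suppose that the Strebel graph of $(X,p)$ is trivalent and contains $\nu\ge1$ disjoint cycles. Then there is $c>0$ such that
\[
\sC_n^\pm(X,p)\ge c\,n^{2g-2+\nu}\qquad\text{for all large }n.
\]
If $\nu\ge3$, the same bound holds for $\sS_n(X,p)$.
\end{theorem}

The Strebel graph is trivalent on an open set of full measure. By \cite{EP} one may then take $\nu\ge2$ when $g\ge3$, and $\nu\ge c'g/\log g$ for an absolute constant $c'>0$ when $g\ge2$.

\subsubsection{}
Several questions remain open here. We do not prove pointwise convergence in Theorem \ref{main}. We do not know whether $U_g$ is dense, that is, whether exponents below $3g-2$ really occur in (4). Where $V_\nu^\circ$ vanishes, (3) gives only an upper bound.

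\subsection{}
In \S1 we convert both problems into one algebraic system on a graph, using Thurston's decomposition of a projective structure \cite{KP,Ba} and complex shear coordinates \cite{Pe,FG}. In \S2 we show that the real parts of its solutions lie near the cones $\sigma_\cE$. The main analytic step is in \S3: a Jacobian bound which stays uniformly integrable however the zeros of $d\xi^2$ collide. In \S4 we solve the system along each cone, and in \S5 we count.

Several ideas come from earlier work. Flat metrics with planar ends describe Lam\'e functions in \cite{EGMP}. Voronoi decompositions of spherical surfaces are developed in \cite{MP,EMP}, and Lemma \ref{l:shear} is a relative of the systole inequality of \cite{MP}. The approximation of large graftings by flat surfaces appears in \cite{Gu}, and the corresponding relation between shears and periods in \cite{GMN}. The description of large equilibria by quadratic differentials is modelled on the theory of Heine--Stieltjes polynomials and critical measures \cite{BoS,MR,STT,BGK}.

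\section{Flat and spherical metrics: Triangles and strips}

Throughout, $R=\pi(2n+2g-1)$, so that the cone angle at $p$ is $2R$. We often write $X$ for $(X,p)$. A \emph{planar end} of a conformal flat metric is a point near which the metric is $|df|$ for a function $f$ with a simple pole there.

\begin{lemma}\label{l:flat}
The critical points of $G_n$ correspond bijectively to the conformal flat metrics on $X$, up to scale, which have cone angle $2R$ at $p$ and no other singularities except planar ends.
\end{lemma}

\begin{proof}
Put $\tilde G(z,z')=G(z,z')+\frac1{2\pi}\log|z-z'|$ in a local coordinate. The Arakelov metric $\lambda=e^{-2\pi\tilde G(z,z)}|dz|$ has curvature form $2\pi(2-2g)$ times the probability measure used to define $G$ \cite{Ar}. Therefore
\[
\exp\Big(4\pi\sum_iG(z,p_i)-4\pi(n+g-1)G(z,p)\Big)\,\lambda
\]
is flat, with angle $2R$ at $p$. Near $p_i$ it equals $|z-p_i|^{-2}e^{H}|dz|$ with $H$ harmonic. Up to scale it is the only flat metric with these singularities. The point $p_i$ is a planar end if and only if the differential of the developing map has no residue there, that is, $\partial H(p_i)=0$. Since $\tilde G$ is symmetric, the derivative of $4\pi\tilde G(z,p_i)-2\pi\tilde G(z,z)$ vanishes at $z=p_i$. Hence $\partial H(p_i)=4\pi\,\partial G_n/\partial p_i$. Finally, by Gauss--Bonnet every metric as in the statement has exactly $n$ ends.
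\end{proof}

We treat both problems together by a parameter $\ve\in\{0,1\}$. For $\ve=0$, a \emph{metric} means a metric as in Lemma \ref{l:flat}. For $\ve=1$ it means the metric of a solution of \eqref{mfe}, rescaled to curvature $4$. In either case it defines a complex projective structure on $X\smallsetminus\{p\}$.

\subsection{Projective surfaces}
Let $\Gamma$ be a graph and $\zeta\in R\overline\TT$. Take the strips of \S\ref{s:def} with projective coordinates $f_j=e^{\xi_j}$. Instead of gluing them directly, insert a triangle at each vertex. In the coordinate $f_j$, this is the ideal triangle of the half-plane $\re f_j>0$ with vertices $0,\infty,-i$. The three coordinates are related by $f_{j+1}=1/(f_j+i)$.

We obtain a projective surface $Z(\zeta)$. It carries the Thurston metric $\tau$, which is hyperbolic on the triangles and equals $|d\xi|$ on the strips. This metric is complete and non-positively curved, and its end is asymptotic to a cylinder of circumference $2R$. Let $F(\zeta)=F_\Gamma(\zeta)\in\cT$ be the underlying conformal structure.

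\subsection{The algebraic system}
A metric of curvature $4\ve$ compatible with $Z(\zeta)$ and finite at the vertices of a triangle has the form $|df_j|/H_j$ near that triangle, where
\[
H_j=\kappa_j|f_j|^2+2\re(\bar z_jf_j)+\kappa_{j-1},\qquad
\kappa_j>0,\qquad \kappa_{j-1}\kappa_j=\ve+|z_j|^2 .
\]
Put $a_j=(\ve+|z_j|^2)^{1/2}>0$, so that $\kappa_j=a_ja_{j+1}/a_{j-1}$. Substituting $f_{j+1}=1/(f_j+i)$ and $f_{j'}=e^{\zeta_e}/f_j$, we find that these expressions define a metric on $Z(\zeta)$ exactly when
\begin{align}
z_k&=\bar z_j+i\,a_ja_k/a_l&&\text{at each vertex, for }\{j,k,l\}=\{1,2,3\},\label{V}\\
z_{j'}&=e^{iw_e}\bar z_j&&\text{on each edge},\label{Ed}\\
x&=\sB\log a.\label{Sh}
\end{align}
By \eqref{Ed}, $a$ is a function on $E$. We record four facts.

(a) The number $1/a_j$ is the chordal distance (Euclidean if $\ve=0$) between $f_j=0$ and $f_j=\infty$. So $1/a_1,1/a_2,1/a_3$ satisfy the triangle inequalities.

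(b) Any $z_j$ and $z_k=\bar z_j+i\kappa$ with $\kappa>0$ and $a_ja_k\neq0$ extend uniquely to a solution of \eqref{V} at that vertex.

(c) The three $z_j$ at a vertex $t$ have a common real part $s_t$. Their imaginary parts have positive pairwise sums, and their second elementary symmetric function is $\ve+s_t^2$. Hence
\begin{equation}\label{prod}
\re(z_1z_2z_3)=-\ve s_t .
\end{equation}

(d) For any positive function $a$ on $E$, $(\sB\log a)_e=\log(\kappa_{j'-1}/\kappa_j)$ compares two consecutive corners of the face. As there is only one face, $\ker\sB$ consists of the constants.

A \emph{solution} is a pair $(\zeta,z)$ satisfying \eqref{V}--\eqref{Sh} and $\sum\zeta_e=iR$, where $z$ is taken up to a positive factor if $\ve=0$. Let $\cZ\subset\CC^E$ be the set of those $\zeta$ which occur. No sign condition on $w$ is included in this definition.

\begin{proposition}\label{p:corr}
\begin{itemize}
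\item[(1)] Every metric on $X$ comes from a graph $\Gamma$ and a solution with $w\ge0$ and $F_\Gamma(\zeta)=X$.
\item[(2)] Every solution with $w>0$ gives a metric on $F_\Gamma(\zeta)$, whose projective structure determines $(\Gamma,\zeta)$.
\item[(3)] If $\ve=0$, at most two solutions share the same $\zeta\in R\overline\TT$.
\item[(4)] The $2N$-dimensional volume of $\cZ$ in any ball of radius $\delta\le1$ is at most $C\delta^{2N}$, where $C$ depends only on $g$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Thurston's decomposition \cite{KP,Ba}. Each point in the universal cover of $X\smallsetminus\{p\}$ lies in the hyperbolic convex hull of the ideal boundary points of a unique maximal round disc, and this disc depends continuously on the point. Here a boundary point is \emph{ideal} if the inverse of the developing map does not extend across it. On a surface obtained by inserting strips between ideal triangles, as $Z(\zeta)$ is for $w>0$, these hulls are the triangles and the horizontal lines of the strips.

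For a metric, every ideal point is a lift of $p$. This follows from completeness, except possibly for the point $\infty$ of a half-plane when $\ve=0$. But the points deep inside an immersed half-plane are far from $p$, so they lie in one planar end. The inverse of the developing map then extends across $\infty$. Since geodesic loops at $p$ have lengths bounded below, each maximal disc has finitely many ideal points.

The hulls therefore project to disjoint arcs and ideal polygons based at $p$, and there are at most $4g-2$ polygons. By continuity, the hulls near an arc are circular arcs with the same endpoints. So the complement of the polygons consists of strips. Triangulate the polygons, giving the diagonals width $0$. The cone angle is $2\sum w_e$, and (1) follows.

Conversely, a solution with $w>0$ gives a metric of curvature $4\ve$ with cone angle $2\sum w_e=2R$ at the puncture. If $\ve=0$, it has planar ends at the zeros of the $H_j$. These stay away from the puncture because all $\kappa_j>0$. This proves (2).

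The monodromy is non-trivial, since the vertices of a triangle are lifts of $p$ with distinct images. A flat metric is determined up to scale by a fixed point of the monodromy. This gives (3).

The set $\{e^\zeta:\zeta\in\cZ\}$ is semialgebraic and independent of $n$. We claim that its dimension is at most $2N$. If $\ve=0$, the $2N$ ratios of the $a_e$ determine $e^\zeta$ up to finitely many choices. If $\ve=1$, the cross ratios $-e^{\zeta_e}$ are determined by the monodromy $\pi_1(X)\to{\rm SO}(3)$ and the image of one lift of $p$, up to M\"obius transformations. These data have $(6g-6)+2=2N$ parameters if the monodromy fixes no point of the sphere, and $2g\le2N$ parameters otherwise. The sets $\{e^{\zeta-\zeta_0}:\zeta\in\cZ\}$ have bounded complexity, so (4) follows from the Cauchy--Crofton bound \cite[Ch.~5]{YC}.
\end{proof}

\subsection{The regularized area}\label{s:area}
Let $\ve=0$, and let $f=b_i/z+\cdots$ in a coordinate $z$ centred at $p_i$. Define
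\[
D=\lim_{\delta\to0}\Big({\rm Area}\big(X\smallsetminus\textstyle\bigcup_i\{|z|<\delta\}\big)-\pi\delta^{-2}\sum_i|b_i|^2\Big).
\]
For $g=1$ this is a positive multiple of the quantity $D$ of \cite[\S8]{CLW}.

Cut $X$ along one horizontal line in each strip, avoiding the ends. By Stokes' theorem, $D$ is the sum of $\frac i2\oint f\,d\bar f$ over the boundaries of the resulting triangles. If each side is replaced by its chord, the changes on the two sides of a cut cancel. In the coordinate $f=1/(\kappa_1f_1+z_1)$ the chord triangle has vertices $0,1/z_1,1/\bar z_2$. Its signed area is $s_t/(2a_1a_2a_3)$. Thus
\begin{equation}\label{D}
D=\frac12\sum_th_t,\qquad h_t:=\frac{s_t}{|z_1z_2z_3|}.
\end{equation}
We use the notation $h_t$ for $\ve=1$ as well.

\section{Ear decompositions and the range of the shears}

From now on $\cK\subset\cT$ is compact. Constants $c,C>0$ may depend on $g$ and $\cK$, but not on $n$.

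\begin{lemma}\label{l:fan}
If $\zeta\in\cZ$, then $x$ is within distance $C$ of $\overline{\sigma}_\cE$ for some ear decomposition $\cE$. Moreover $\sigma_\cE\cap\overline\sigma_{\cE'}=\emptyset$ if $\cE'\ne\cE$.
\end{lemma}

\begin{proof}
By the triangle inequalities, the two smallest values of $\log a$ at a vertex differ by at most $\log2$. Order all values of $\log a$, and merge consecutive ones which differ by at most $\log2$. This gives $v=\log a+O(1)$ whose minimum at each vertex is attained at least twice. So the subgraphs $\{v\le\ell\}$ have no vertex of degree one.

Let $\Gamma'\subsetneq\Gamma''$ be subgraphs without vertices of degree one. Prolong an edge of $\Gamma''\smallsetminus\Gamma'$ in both directions inside $\Gamma''$, until the path meets $\Gamma'$ or itself. We find an ear on $\Gamma'$ or a cycle disjoint from $\Gamma'$. Repeating this, we refine the filtration $\{v\le\ell\}$ to an ear decomposition, for which $v$ is a limit of admissible functions. Now use \eqref{Sh}.

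An admissible $v$ has exactly two minimal edges at each vertex, and these pairs determine the pieces. This gives the second assertion.
\end{proof}

\begin{lemma}\label{l:shear}
If $\zeta\in\cZ$, $w\ge0$ and $F(\zeta)\in\cK$, then $|x|\le CR$.
\end{lemma}

\begin{proof}
On hyperbolic space, in upper half-space coordinates $(f_j,\eta)$, put $e^\psi=(H_j+\kappa_j\eta^2)/2\eta$. If $\ve=1$, then $e^\psi$ is the hyperbolic cosine of the distance to a point. If $\ve=0$, then $\psi$ is a Busemann function. In both cases $\psi$ is $1$-Lipschitz and invariant under the monodromy.

Map each triangle isometrically onto the geodesic triangle with the same vertices, and collapse each strip onto the corresponding geodesic. Then $\psi$ pulls back to a proper $1$-Lipschitz function on $(Z(\zeta),\tau)$. On $S_e$ we have $e^\psi=a_e\cosh(\re\xi-{\rm const})$. In a triangle the level lines are arcs of circles or horocycles, of total length at most $3\pi$ by Gauss--Bonnet.

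Discard the levels $\ell$ within $\log2$ of some $\log a_e$. For any other $\ell$, the convex set $\{\psi\le\ell\}$ in a triangle meets no side or at least two sides. So a component of $\{\psi=\ell\}$ which meets a strip is a closed curve following a non-backtracking path in $\Gamma$. Its length is at most $2R+C$. Suppose that it crosses $S_e$ at a value of $\re\xi_j$ between $0$ and $x_e$, at distance at least $C$ from both. Then it turns in opposite directions at the two ends of $e$. Hence it is neither contractible nor peripheral.

Such curves exist for a set of levels of measure at least $|x_e|/4-C$. Each has length at least $c$ in the complete hyperbolic metric of $X\smallsetminus\{p\}$. By the coarea formula and Cauchy--Schwarz, the area $2\pi(2g-1)$ of that metric is at least $c^2(|x_e|/4-C)/(2R+C)$.
\end{proof}

\begin{lemma}\label{l:trans}
Let $U\subset\RR^E$ be a subspace containing the constants. At every point of $\TT$, the differential $d\Phi$ maps $\sB U\oplus iU^\perp$ isomorphically onto the tangent space of $\cT$.
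\end{lemma}

\begin{proof}
Both spaces have real dimension $2N$. We use standard facts on $q=d\xi^2$ \cite{BS}. The pair $(X,q)$ depends holomorphically on $\zeta$. The numbers $2\zeta_e$ are the periods of $\sqrt q$ over a basis of the anti-invariant homology of the punctured double cover. The intersection matrix of this basis is $\pm\sB$.

Suppose that $\dot\zeta=\sB v+i\dot w\in\ker d\Phi$, with $v\in U$ and $\dot w\in U^\perp$. Since $X$ and the residue are fixed to first order, $\dot q$ has at most a simple pole at $p$. So $\omega=\dot q/2\sqrt q$ is holomorphic on the closed double cover, with periods $2\dot\zeta_e$. By the bilinear relations, $\int\re\omega\wedge\im\omega$ is a constant multiple of $\sum v_e\dot w_e=0$. Hence $\omega=0$ and $\dot\zeta=0$.
\end{proof}

Let $U_\cE$ be the space of functions constant on the pieces of $\cE$. Taking $U=U_\cE$, we see that $\Phi$ together with all masses but one gives local coordinates on $\{\zeta\in\TT:x\in\sigma_\cE\}$. This justifies the assertions in \S\ref{s:def}. It also shows that $\{V_\nu^\circ>0\}$ is open.

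\section{The conformal structure: A uniform Jacobian estimate}

We give $\cT$ the Weil--Petersson metric. Its cotangent space at $X$ consists of the holomorphic quadratic differentials $\phi$ with at most a simple pole at $p$.

\begin{lemma}\label{l:conv}
The map $F$ is continuous on $R\overline\TT$ and holomorphic on $R\TT$. If $\ell_e$ is the middle line of $S_e$ and $\phi=\phi(\xi)d\xi^2$ there, then
\begin{equation}\label{der}
\Big\langle\phi,\frac{\partial F}{\partial\zeta_e}\Big\rangle=\frac i2\int_{\ell_e}\phi(\xi)\,d\xi .
\end{equation}
As $R\to\infty$, $F(R\zeta)\to\Phi(\zeta)$ locally uniformly on $\TT$, with all derivatives.
\end{lemma}

\begin{proof}
The gluing defines $F$ for all $\zeta$ with $w>0$. A change of $\zeta_e$ by $\delta$ is realized by the map $\xi\mapsto\xi+\delta\im\xi/w_e$ on $S_e$. Its Beltrami coefficient is holomorphic in $\delta$, with derivative $i/2w_e$ at $\delta=0$. By Cauchy's theorem $\phi$ has the same integral over all horizontal lines of $S_e$. This gives \eqref{der}. If $w_e=0$, a small change of $\zeta_e$ can be absorbed with small dilatation in a collar of $\ell_e$. Such a collar exists because the end is cylindrical. So $F$ is continuous.

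A triangle with three strips of width $1$ attached is bi-Lipschitz to three such strips glued directly, by a map which is the identity on the outer lines. We thus get uniformly quasiconformal maps $\Phi(\zeta)\to F(R\zeta)$ whose dilatations are supported in the $1/R$-neighbourhood of the gluing rays. These dilatations tend to $0$ almost everywhere, so $F(R\zeta)\to\Phi(\zeta)$. Since $\cT$ is a bounded domain, Vitali's theorem gives the rest.
\end{proof}

\begin{proposition}\label{p:jac}
Fix $A>0$. Let $R$ be large, $\zeta\in R\TT$, $|x|\le AR$ and $F(\zeta)\in\cK$. Put $L_e=R/(1+w_e)$. Then, with $C=C(\cK,A)$:
\begin{itemize}
\item[(1)] $\|\partial F/\partial\zeta_e\|\le CR^{-1}L_e^{1-1/(2g)}$;
\item[(2)] the Jacobian of $F$ on any real $2N$-plane at $\zeta$ is at most $CR^{-2N}\prod_eL_e^{2/3}$.
\end{itemize}
\end{proposition}

What matters in the sequel is that both exponents of $L_e$ are less than $1$.

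\begin{proof}
Fix a smooth conformal background metric on $X$, depending continuously on $X\in\cK$. Let $d_0$ be its distance, and let $\tau$ be $e^\varphi$ times its length element. Let $m$ be the area measure of the triangles divided by $\pi$. Each triangle has mass $1$, and the curvature measure of $\tau$ is $-\pi m$.

\smallskip\noindent{\bf Step 1. The injectivity radius.}
By Huber's representation of complete metrics of finite total curvature \cite{Hu} and by Gauss--Bonnet, there is a constant $b$ such that
\[
\varphi(y)=b-\log d_0(y,p)+\tfrac12\int\log d_0(y,y')\,dm(y')+O(1).
\]
A loop around $p$ crosses each strip twice, so its $\tau$-length is at least $2R$. Applied to a small circle, this gives $e^b\ge cR$. A curve through $y$ of $d_0$-diameter at least $2c$ has $\tau$-length at least
\[
C^{-1}e^b\int_0^c\exp\Big(\tfrac12\int\log|\varrho-d_0(y,y')|\,dm(y')\Big)d\varrho\ \ge\ c'R,
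\]
by Jensen's inequality. So every non-contractible loop in $Z(\zeta)$ has length at least $c'R$. Choose $R_1\asymp R$ such that all $\tau$-balls $\Delta(y,\varrho)$ with $\varrho\le4R_1$ are embedded discs.

\smallskip\noindent{\bf Step 2. The conformal size of balls.}
Put $k=k(y,\varrho)=m(\Delta(y,\varrho))\le4g-2$. By Gauss--Bonnet, $\partial\Delta(y,\varrho)$ has length at most $\pi(k+2)\varrho$. Hence the modulus $M$ of $\Delta(y,R_1)\smallsetminus\Delta(y,\varrho_1)$ satisfies $2\pi M\ge\int_{\varrho_1}^{R_1}\frac2{k+2}\frac{d\varrho}\varrho$. Apply the theorems of Gr\"otzsch and Koebe to the Riemann map of $\Delta(y,R_1)$, lifted to the universal cover of $X$. They give
\begin{equation}\label{diam}
{\rm diam}_0\,\Delta(y,\varrho_1)\le C\exp\Big(-\int_{\varrho_1}^{R_1}\frac{2}{k+2}\,\frac{d\varrho}{\varrho}\Big).
\end{equation}
For small $\varrho_1$ we gain a factor $d_0(y,p)$, because the disc omits $p$. Letting $\varrho_1\to0$, we get
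\[
e^{-\varphi(y)}\le CR^{-1}d_0(y,p)\exp\int_0^{R_1}\frac k{k+2}\frac{d\varrho}\varrho .
\]
Let $\varrho(y)$ be one plus the $\tau$-distance from $y$ to the centres of the triangles, or $R_1$ if this is smaller. The area of a cusp of a triangle decays exponentially, so $k(y,\varrho)\le C\min(\varrho^2,e^{\varrho-\varrho(y)})$. The range $\varrho\le\varrho(y)$ therefore contributes $O(1)$ to the last integral. Since $\frac{2k}{k+2}=1+\frac{k-2}{k+2}$,
\begin{equation}\label{dens}
e^{-2\varphi(y)}\le\frac{C\,d_0(y,p)^2}{R\,\varrho(y)}\,I(y),\qquad
I(y)=\exp\int_{\varrho(y)}^{R_1}\frac{k-2}{k+2}\,\frac{d\varrho}{\varrho}.
\end{equation}

\smallskip\noindent{\bf Step 3. Integration along a strip.}
We claim that
\begin{equation}\label{line}
\int_{\ell_e}\frac{d_0(y,p)}{\varrho(y)}\,|d\xi|\le C\log(4L_e).
\end{equation}
The line $\ell_e$ is a geodesic at distance at least $w_e/2$ from all centres. By Step 1, a lifted segment of length $R_1$ passes within $R_1$ of boundedly many lifted centres. So the integral of $1/\varrho(y)$ over such a segment is at most $C\log(4L_e)$.

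Since $|x|\le AR$ and $\sum x_e=0$, the vertical segments with $|\re\xi|\ge CR$ join up with horocyclic arcs to form parallel loops around $p$, of length at most $CR$. The modulus estimate of Step 2, applied to these loops, gives $d_0(y,p)\le Ce^{-c|\re\xi|/R}$. Summing over the segments proves \eqref{line}.

For $\phi$ of norm one, $|\phi(\xi)|\le Ce^{-2\varphi}/d_0(y,p)$. Also $\frac{k-2}{k+2}\le1-\frac1g$, so $I\le CL_e^{1-1/g}$ on $\ell_e$. Now (1) follows from \eqref{der}, \eqref{dens} and \eqref{line}.

\smallskip\noindent{\bf Step 4. Clusters.}
We claim that for any points $y_1,\dots,y_N$,
\begin{equation}\label{cluster}
\prod_{i<j}d_0(y_i,y_j)\,\prod_jI(y_j)\le C\prod_eL_e^{1/4}.
\end{equation}
Let $d_{ij}$ be their $\tau$-distances. Bound $d_0(y_i,y_j)$ by \eqref{diam} with $\varrho_1=\max(1,d_{ij})$, or by a constant if $d_{ij}>R_1$. The logarithm of the left side is then bounded, up to $O(1)$, by an integral over $1\le\varrho\le R_1$ against $d\varrho/\varrho$, with bounded integrand. At a cost $O(1)$ we discard the scales $\varrho$ within a factor $4$ of some $d_{ij}$.

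At a remaining scale, $d_{ij}<\varrho$ is an equivalence relation. Choose a representative of each class. The balls of radius $\varrho$ about the representatives are disjoint. If $k$ is the mass of such a ball and $y_j$ is in its class, then $k(y_j,\varrho/2)\le k\le k(y_j,2\varrho)$. Since $k(y_j,\cdot)$ is monotone and bounded, replacing $k(y_j,\varrho)$ by $k$ changes the integral by $O(1)$. If the class contains $l$ points with $\varrho(y_j)\le\varrho$, its contribution to the integrand is at most
\[
l\,\frac{k-2}{k+2}-\binom l2\frac{2}{k+2}=\frac{l(k-1-l)}{k+2}\le\frac{(k-1)_+}{4}.
\]

Consider the subgraph of $\Gamma$ formed by all vertices and the edges with $w_e\le2\varrho$. The triangles met by one ball belong to one component of it. A component with $q$ vertices has mass $q$ and at least $q-1$ edges. Hence the sum of $(k-1)_+$ over the classes is at most $\#\{e:w_e\le2\varrho\}$. Integrating in $\varrho$ proves \eqref{cluster}.

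\smallskip\noindent{\bf Step 5. Minors.}
Let $\phi_1,\dots,\phi_N$ be an orthonormal basis of the cotangent space. The determinant $\det(\phi_i(y_j))$ vanishes on the diagonals of $X^N$ and has at most simple poles along $y_j=p$. So its background norm is at most $C\prod_{i<j}d_0(y_i,y_j)/\prod_jd_0(y_j,p)$.

By \eqref{der}, the minor of $dF$ for the edges $e_1,\dots,e_N$ is $(i/2)^N$ times the integral of this determinant over $\ell_{e_1}\times\dots\times\ell_{e_N}$. By \eqref{dens}, \eqref{line} and \eqref{cluster}, it is at most $CR^{-N}\prod_eL_e^{1/3}$. The Jacobian on any real $2N$-plane is at most the sum of the squared absolute values of these minors. This proves (2).
\end{proof}

\subsection{Strips of width zero}\label{s:bdry}
For $\zeta\in R\overline\TT$ put $\zeta^{(\delta)}=x+i((1-\delta)w+\delta w^0)$, where $w^0_e=R/|E|$. Along this path $L_e\le C/\delta$. Integrate Proposition \ref{p:jac}\,(1), applied to a compact neighbourhood of $\cK$. For small $\delta$ we obtain
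\begin{equation}\label{holder}
{\rm dist}\big(F(\zeta),F(\zeta^{(\delta)})\big)\le C\delta^{1/(2g)}\qquad\text{if }|x|\le AR,\ F(\zeta)\in\cK .
\end{equation}
For fixed $R$, the smooth maps $\zeta\mapsto F(\zeta^{(\delta)})$ converge to $F$ with bounded Lipschitz constants near such points. So $F$ is locally Lipschitz there. By the weak continuity of Jacobians, Proposition \ref{p:jac}\,(2) holds almost everywhere on every $2N$-dimensional submanifold of $R\overline\TT$, including those on which some $w_e$ vanish.

\section{Quantization along a cone}

\subsection{}
Fix an ear decomposition $\cE$ with $\nu$ cycles, and put $W_\gamma=\sum_{e\in\gamma}w_e$. Let $\cL$ be the set of $\zeta$ with $\sum\zeta_e=iR$, $x\in\sB U_\cE$, and
\[
W_\gamma\equiv0\ \text{ for cycles},\qquad W_\gamma\equiv\pi\ \text{ for ears}\pmod{2\pi}.
\]
These conditions are consistent because $R=2\pi n+(2g-1)\pi$. The set $\cL$ is a union of translates of $\sB U_\cE\oplus iU_\cE^\perp$.

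Call $\zeta$ \emph{exceptional} if the sum of the $w_e$ over some proper arc of some cycle is $\equiv\pi\pmod{2\pi}$. The exceptional points of $\cL$ form a periodic family of real hyperplanes in it. Define a locally constant function $\mathfrak m$ on $\sigma_\cE$ as follows. If $\ve=0$, let $\mathfrak m=2^\nu$. If $\ve=1$, let $\mathfrak m=2^{\nu-1}$ on $\sigma^\circ_\cE$ and $\mathfrak m=0$ elsewhere.

\begin{proposition}\label{p:sheets}
Let $Q\subset\sigma_\cE$ be compact, and consider points with $x$ at bounded distance from $RQ$. The following hold uniformly as $n\to\infty$.
\begin{itemize}
\item[(1)] Every such point of $\cZ$ is at distance $o(1)$ from $\cL$.
\item[(2)] Fix $\delta>0$. Let $\zeta_0\in\cL$ be such a point, at distance at least $\delta$ from the exceptional set. In a neighbourhood of $\zeta_0$ of fixed size, the solutions form exactly $\mathfrak m$ disjoint graphs over $\cL$, of functions which are $o(1)$ in $C^1$.
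\item[(3)] If $\ve=0$, then $D>0$ on half of these graphs and $D<0$ on the other half.
\end{itemize}
If each $\gamma^*$ has only one endpoint on $\gamma$, the exceptional set need not be avoided.
\end{proposition}

\begin{proof}
{\bf Step 1. Proof of (1).}
In this proof we relabel the ends at each vertex $t$, so that $1,2$ belong to the piece passing through $t$ and $3$ to the ear ending there. Put $\kappa_t=a_1a_2/a_3$, so that $z_2=\bar z_1+i\kappa_t$.

By \eqref{Sh}, $\log a=Rv+{\rm const}+O(1)$ with $v$ in a compact set of admissible functions. So $a_1/a_3\to0$, and $a_1/a_2\to1$ by the triangle inequalities. Thus $a_e\sim a_\gamma$ on each piece $\gamma$, for suitable numbers $a_\gamma$, and $x$ is within $o(1)$ of $\sB U_\cE$.

Call a piece \emph{regular} if $|z_j|\asymp a_\gamma$ on it. If $\ve=0$, every piece is regular. If $\ve=1$, then $a_\gamma\to\infty$ for $\gamma\neq\gamma_0$, so these pieces are regular. At every vertex $|s_t|\le a_1$ and $\im z_3>-a_1$, so $\arg z_3\to\pi/2$. On a regular piece $\kappa_t=o(|z_1|)$, so $\arg z_1+\arg z_2\to0$. By \eqref{Ed}, $w_e\equiv\arg z_j+\arg z_{j'}$. Hence, modulo $2\pi$, $W_\gamma\to\pi$ for ears and $W_\gamma\to0$ for regular cycles. The same follows for $\gamma_0$ from $\sum w_e=R$. This proves (1). For a cycle we now let $W_\gamma$ denote the representative near $0$.

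\smallskip\noindent{\bf Step 2. Cycles.}
Let a cycle $\gamma$ have vertices $t_1,\dots,t_k$, with the edge $e_j$ leading from $t_j$ to $t_{j+1}$. Put $\omega_j=w_{e_1}+\dots+w_{e_{j-1}}$. Let $\bar P_\gamma$ be the value of $z$ at the end of $e_k$ lying at $t_1$. By \eqref{V} and \eqref{Ed}, the value of $z$ at the beginning of $e_j$ is
\begin{equation}\label{rec}
e^{-i\omega_j}\Big(P_\gamma+i\sum_{l\le j}\kappa_{t_l}e^{i\omega_l}\Big).
\end{equation}
The equation \eqref{Ed} on the last edge becomes
\begin{equation}\label{close}
(e^{iW_\gamma}-1)P_\gamma=iM_\gamma,\qquad M_\gamma=\sum_{l=1}^k\kappa_{t_l}e^{i\omega_l}.
\end{equation}
Note that $M_\gamma$ does not involve $w_{e_k}$. Its dominant terms come from the one or two endpoints of $\gamma^*$ on $\gamma$. Two such terms can cancel only near the exceptional set. So in the situation of (2), $|M_\gamma|\asymp a_\gamma^2/a_{\gamma^*}$.

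Let $\gamma$ be regular. Then $M_\gamma=o(|P_\gamma|)$. For given $M_\gamma$ and $|P_\gamma|$, equation \eqref{close} has exactly two solutions:
\begin{equation}\label{two}
W_\gamma=\pm2\arcsin\frac{|M_\gamma|}{2|P_\gamma|},\qquad P_\gamma=\frac{iM_\gamma}{e^{iW_\gamma}-1}.
\end{equation}
By \eqref{rec}, $\sum_{t\in\gamma}s_t\kappa_t\sim\re(P_\gamma\bar M_\gamma)\sim\pm|P_\gamma M_\gamma|$. Since $|z_1z_2z_3|\sim|P_\gamma|^2a_\gamma^2/\kappa_t$,
\begin{equation}\label{hsum}
\sum_{t\in\gamma}h_t\sim\pm\frac{|M_\gamma|}{|P_\gamma|\,a_\gamma^2},\qquad
\Big|\sum_{t\in\gamma}h_t\Big|\asymp\sum_{t\in\gamma}|h_t|\asymp\frac1{a_\gamma a_{\gamma^*}},
\end{equation}
where the sign is that of $W_\gamma$.

Put $\eta=1/(a_{\gamma_1}a_{\gamma_1^*})$. The regular cycles other than $\gamma_1$ contribute $o(\eta)$ to $\sum h_t$. So does each interior vertex of an ear, because there $|h_t|\le C/(a_1a_3)$, and the ear of least value ends on a cycle. If $\ve=0$, it follows from \eqref{D} that $D$ has the sign of $W_{\gamma_1}$.

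\smallskip\noindent{\bf Step 3. The cycle $\gamma_0$ when $\ve=1$.}
By \eqref{prod}, at a vertex interior to a regular piece,
\[
\arg z_1+\arg z_2+\arg z_3\equiv\tfrac\pi2+\arcsin h_t\pmod{2\pi}.
\]
Suppose that $|P_{\gamma_0}|$ were bounded below along a subsequence. Then every piece would be regular. Summing over the $4g-2$ vertices and using $\sum w_e=R$, we would get $\sum_t\arcsin h_t\equiv0$. This is impossible, since by Step 2 the sum has exact order $\eta$, and $\eta\to0$. Therefore $P_{\gamma_0}\to0$ and $a_{\gamma_0}\to1$.

We now sum the arguments over the edges outside $\gamma_0$ only. The condition $\sum w_e\equiv R$ becomes
\begin{equation}\label{top}
W_{\gamma_0}=-\sum_{t\notin\gamma_0}\arcsin h_t+\sum_{t\in\gamma_0}\arcsin\frac{s_t}{|z_3|}.
\end{equation}
The second sum is $o(1/a_{\gamma_0^*})$. If $\gamma_1=\gamma_0$, so is the first. Then $W_{\gamma_0}=o(|M_{\gamma_0}|)$, which contradicts \eqref{close}, and there are no solutions. If $\gamma_1\ne\gamma_0$, then
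\begin{equation}\label{gap}
|W_{\gamma_0}|\asymp\eta,\qquad M_{\gamma_0}=o(\eta).
\end{equation}

\smallskip\noindent{\bf Step 4. Construction of the graphs.}
Assume that $\ve=0$ or $\gamma_1\neq\gamma_0$. Orient the pieces. Let $e_\gamma$ be the last edge of $\gamma$ if it is a cycle, and the first edge if it is an ear. Put $b_\gamma=a_{e_\gamma}/a_{e_{\gamma_0}}$. The numbers $\log b_\gamma$ for $\gamma\ne\gamma_0$, together with the $w_e$ for all edges except the last one of each piece, are $2N$ linear functions of $\zeta$. They are coordinates on each component of $\cL$. Fix their values.

Write $a_e=b_\gamma e^{\alpha_e}$ for $e\in\gamma$. If $\ve=0$, normalize by $a_{e_{\gamma_0}}=1$ and take $\alpha$ as the unknown. If $\ve=1$, take $(\alpha,P_{\gamma_0})$ as the unknown. By Steps 1 and 3 the unknown is $o(1)$ for every solution.

Choose a sign for each cycle, omitting $\gamma_0$ if $\ve=1$. There are $\mathfrak m$ choices. Given a small trial value of the unknown, compute a new value as follows.
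\begin{itemize}
\item[(i)] Compute all $\kappa_t$ and $M_\gamma$. On the cycles with a sign, set $|P_\gamma|^2=a_{e_\gamma}^2-\ve$ and apply \eqref{two}. Then \eqref{rec} and $z_2=\bar z_1+i\kappa_t$ give $z_1,z_2$ at the vertices of all cycles.
\item[(ii)] Treat the ears in order of increasing $v$. At each endpoint $t$, let $z_3$ be the point of the upper half-plane with real part $s_t$ and $|z_3|^2=a_3^2-\ve$. Propagate along the ear from its first endpoint by \eqref{Ed} and $z_2=\bar z_1+i\kappa_t$. Define the last $w_e$ modulo $2\pi$ as the sum of the arguments of $z$ at the two ends of that edge.
\item[(iii)] If $\ve=1$, compute $W_{\gamma_0}$ from \eqref{top} and set $P'=iM_{\gamma_0}/(e^{iW_{\gamma_0}}-1)$. This is the new value of $P_{\gamma_0}$. If $\ve=0$, set $P'=0$.
\item[(iv)] With $z_e$ the value of $z$ at the beginning of $e\in\gamma$, set
\[
\alpha_e'=\tfrac12\log\frac{\ve+|z_e|^2}{\ve+|z_{e_\gamma}|^2}+\tfrac12\log(1+|P'|^2).
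\]
\end{itemize}

Every solution with the chosen signs is a fixed point of this map. Conversely, at a fixed point $a_e^2=\ve+|z_e|^2$ on every edge. So \eqref{V} holds by (b) and (c) of \S1, \eqref{Ed} holds by construction, and \eqref{top} gives $\sum w_e\equiv R$. Defining $x$ by \eqref{Sh} and taking the representatives of $w$ near $\im\zeta_0$, we obtain a solution.

It remains to see that the map is a contraction. Divide $z$ on each piece by $b_\gamma$, divide $M_\gamma$ by $b_\gamma^2/b_{\gamma^*}$, and, if $\ve=1$, divide $W_{\gamma_0}$ by $1/(b_{\gamma_1}b_{\gamma_1^*})$. On a small fixed ball of trial values, the normalized $M_\gamma$ and $W_{\gamma_0}$ stay bounded away from $0$, by Step 2 and \eqref{gap}. All normalized quantities are therefore smooth functions of the coordinates and the unknown, with derivatives bounded independently of $n$.

The first term of $\alpha'_e$ carries a factor $O(\max_ta_1/a_3)=o(1)$, and $P'$ carries a factor $O(|M_{\gamma_0}|/\eta)=o(1)$. So the map is $o(1)$ in $C^1$, jointly in the unknown and the coordinates. It has a unique fixed point, which is $o(1)$ in $C^1$ as a function of the coordinates. The same holds for the deviations of the $W_\gamma$ from $0$ or $\pi$. Different choices of signs give disjoint graphs, by \eqref{two}. This proves (2), and (3) follows from Step 2.
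\end{proof}

\section{Counting: Proofs of the main theorems}

There are finitely many graphs up to marking. The mapping class group acts properly discontinuously, so for a given $\zeta$ only boundedly many markings put $F(\zeta)$ in $\cK$. We may therefore add up the estimates below over all graphs. By Lemma \ref{l:shear} we assume throughout that $|x|\le AR$. For $Y\subset\cZ\cap R\overline\TT$, let $\#(Y;X)$ be the number of $\zeta\in Y$ with $F(\zeta)=X$.

\begin{lemma}\label{l:error}
If the real parts of $Y$ are covered by $M$ unit balls, then $\int_\cK\#(Y;X)\,dX\le CM$. If moreover $\min_ew_e\le\delta R$ on $Y$, where $\delta\ge1/R$, then the integral is at most $CM\delta^{1/3}$.
\end{lemma}

\begin{proof}
By the area formula, the integral is at most that of the Jacobian of $F$ over $Y\cap F^{-1}(\cK)$. The set $\cZ$ is invariant under the lattice $2\pi i\{k\in\ZZ^E:\sum k_e=0\}$ of rank $2N$. By Proposition \ref{p:corr}\,(4), the part of the quotient lying over $M$ unit balls has volume at most $CM$.

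By Proposition \ref{p:jac} and \S\ref{s:bdry}, it remains to sum $R^{-2N}\prod_eL_e^{2/3}$ over the points of an orbit with $w\ge0$. Eliminate the largest $w_e$, for which $L_e\le C$. Each of the other $2N$ variables contributes a factor at most
\[
CR^{-1}\sum_{0\le k\le R}\big(R/(1+k)\big)^{2/3}\le C .
\]
A variable restricted to $[0,\delta R]$ contributes at most $C\delta^{1/3}$.
\end{proof}

\subsection{The main term}\label{s:mainterm}
Fix $\cE$ with $\nu$ cycles and put $r=2g-2+\nu$. Let $\chi:\TT\to[0,1]$ be continuous with compact support. Assume that the real part of its support meets the union of all closed cones only inside $\sigma_\cE$. We claim that
\begin{equation}\label{mainterm}
n^{-r}\sum_{\substack{\text{solutions}\\F(\zeta)=X}}\chi(\zeta/R)\ \longrightarrow\ \int_{\Lambda_\nu(X)}\mathfrak m\,\chi\,d\mu\qquad\text{in }L^1(\cK).
\end{equation}
Here solutions with the same $\zeta$ are identified when $\ve=1$.

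First replace the solutions by the points of $\cL$, with weight $\mathfrak m$. On $\cL$ the masses of $\zeta/R$ run over a translated lattice of mesh $2\pi/R\sim1/n$. By Lemmas \ref{l:trans} and \ref{l:conv}, the maps $\zeta\mapsto(F(R\zeta),\mu)$ converge in $C^1_{\rm loc}$ to a local diffeomorphism on $\{x\in\sigma_\cE\}$. So we have a Riemann sum, which converges to the right side of \eqref{mainterm} uniformly on $\cK$.

Next insert in both sums a cutoff which vanishes within $\delta$ of the exceptional set, equals $1$ beyond distance $2\delta$, and is $1/\delta$-Lipschitz. On a ball of fixed radius, $R(F-X)$, written in a chart, is $C^1$-close to an affine map. This affine map is invertible on $\cL$, with bounded inverse. By Lemma \ref{l:fan} and Proposition \ref{p:sheets}, each zero of $F-X$ on $\cL$ therefore has exactly one zero at distance $o(1)$ on each of the $\mathfrak m$ graphs, and all solutions arise in this way. So the two sums with cutoff differ by $o(n^r)$, uniformly on $\cK$.

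It remains to remove the cutoff. By Proposition \ref{p:sheets}\,(1), the omitted parts of $\cZ$ and $\cL$ lie within $C\delta$ of the exceptional hyperplanes of $\cL$ when $n$ is large. They are covered by $C\delta^{1-2N}R^{r+2N}$ balls of radius $\delta$. By Proposition \ref{p:corr}\,(4) their volume is at most $C\delta R^{r+2N}$. On the support of $\chi$ the Jacobian of $F$ is $O(R^{-2N})$. In view of Proposition \ref{p:corr}\,(3), the error in $L^1(\cK)$ is $O(\delta n^r)$. Letting $\delta\to0$ proves \eqref{mainterm}.

By Proposition \ref{p:sheets}\,(3), restricting to $\pm D>0$ halves the limit when $\ve=0$. If each $\gamma^*$ has only one endpoint on $\gamma$ throughout the support of $\chi$, no cutoff is needed, and the convergence is uniform on $\cK$.

\subsection{Proof of Theorem \ref{main}\,(1)--(3)}
Let $\cK\subset\Omega_\nu$. We first show that, for large $n$, no solution with $w\ge0$ and $F(\zeta)\in\cK$ has $x$ within distance $C$ of a cone with $\nu'>\nu$ cycles. Otherwise, along a subsequence, the unmarked graph and $\cE$ are fixed and $\zeta/R$ converges to a point with real part in $\overline\sigma_\cE$. By Lemma \ref{l:conv}, $F(\zeta^{(\delta)})$ converges modulo the mapping class group to a point of the invariant set $\overline U_{\nu'}$. By \eqref{holder}, this set comes within $C\delta^{1/(2g)}$ of $\cK$. For small $\delta$ this is a contradiction.

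By Lemma \ref{l:fan}, all relevant $x$ are thus within distance $C$ of cones of dimension at most $r$. They are covered by $CR^r$ unit balls. Lemma \ref{l:error} gives $\int_\cK\sC_n\le Cn^r$.

Fix $\delta>0$. By the second assertion of Lemma \ref{l:fan}, for each cone with $\nu$ cycles we can choose a function $\chi$ as in \S\ref{s:mainterm}, with disjoint supports, as follows. It equals $1$ near all points such that $|x|\le A+1$, $\min w_e\ge\delta$, and $x\in\sigma_\cE$ is at distance at least $\delta$ from the relative boundary of $\sigma_\cE$.

Consider a solution which these functions do not count with weight $1$. Either $\min w_e\le\delta R$, or $x$ lies in a set covered by $C\delta R^r$ unit balls. By Lemma \ref{l:error} and Proposition \ref{p:corr}, such solutions contribute at most $C\delta^{1/3}n^r$ in $L^1(\cK)$. This includes all solutions with some $w_e=0$.

The remaining solutions are counted by \eqref{mainterm}, and by Proposition \ref{p:corr} they give distinct critical points, or distinct classes of solutions of \eqref{mfe}. Let $n\to\infty$ and then $\delta\to0$. Monotone convergence shows that $V_\nu$ is integrable on $\cK$, and that the three limits are $2^\nu V_\nu$, $2^{\nu-1}V_\nu$ and $2^{\nu-1}V_\nu^\circ$. \qed

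\subsection{Proof of Theorem \ref{main}\,(4)--(5)}\label{s:strebel}
Suppose that the Strebel graph $\Gamma$ of $X$ is trivalent, so that $X=\Phi_\Gamma(iw)$ with $w>0$. Apply Lemma \ref{l:trans} with $U$ the space of constants. It shows that $x$ is a local coordinate on the fibre $\Phi_\Gamma^{-1}(X)$ near $iw$. So this fibre meets every ray of every cone $\sigma_\cE$ of $\Gamma$.

In particular $\bigcup_\nu U_\nu$ is dense. Given a non-empty open set, take the largest $\nu$ for which it meets $U_\nu$. The set is then contained in $\Omega_\nu$. This proves (4), and (5) for $g=1$.

For $g\ge2$, take $g$ copies of the trivalent graph of genus one. Subdivide an edge in each, and join the new vertices by a trivalent tree with $g$ leaves. The result has one face and genus $g$. Split each copy into a cycle and an ear, and split the tree into ears. This shows that $U_g\ne\emptyset$. Choose an admissible $v$ which is $0$ on the second cycle, close to $1$ on the other cycles, $2$ on the ear of the first copy, and at least $4$ on the other ears. Then $\gamma_0$ is the second cycle and $\gamma_1$ is the first. Hence $V_g^\circ>0$ on the open set of surfaces with this Strebel graph. \qed

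\subsection{Proof of Theorem \ref{lower}}
We may enlarge the given cycles to a maximal disjoint family. Start from one of them. Repeatedly join the connected part already built to the remaining cycles by a shortest path. This produces $\nu-1$ ears. Complete them to an ear decomposition as in Lemma \ref{l:fan}. By maximality no new cycle appears.

Choose an admissible $v$ which increases on the ears in this order. Then each $\gamma^*$ has only one endpoint on $\gamma$. If $\nu\ge3$, take $v$ to be $0$ on the last cycle, close to $1$ on the other cycles, $2$ on the first ear, and at least $4$ on the other ears. The first ear misses the last cycle, so $\gamma_0\ne\gamma_1$.

By \S\ref{s:strebel}, $\Lambda_\nu(X)$ contains a point whose real part is a positive multiple of $\sB v$. Take $\chi$ supported near this point and positive at it. Then \eqref{mainterm} holds uniformly, in particular at $X$. Its limit is positive for $\ve=0$ with either sign of $D$, and for $\ve=1$ if $\nu\ge3$. \qed

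\end{document}
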